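\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open problem}

\newcommand\Cov{\operatorname{Cov}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\Out{\operatorname{Out}}
\newcommand\In{\operatorname{In}}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\ggnp{\ensuremath{\vec G(n,p)}}
\newcommand\ggnm{\ensuremath{\vec G(n,m)}}
\newcommand\eps{\varepsilon}
\newcommand\gL{\Lambda}
\newcommand\gl{\lambda}
\newcommand\gG{\Gamma}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Path correlations: critical window and fixed number of edges]
{Path correlations in randomly oriented random graphs:
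the critical window and a fixed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orient the edges of $G(n,p)$ or $G(n,m)$ at random and fix three vertices
$a,s,b$. For both models we find the asymptotics of the covariance of
$\{a\to s\}$ and $\{s\to b\}$ at every edge density tending to zero.
The formula of Alm, Janson and Linusson for $p=2c/n$, $c<1$, remains valid
up to the critical window. In the window $c=1+\gl n^{-1/3}$ the covariance
is asymptotic to $\Phi(\gl)n^{-4/3}$, for an explicit positive function
$\Phi$. For $G(n,m)$, where computations had indicated a single change of
sign, we prove that there are exactly three when $n$ is large. The two new
ones are at $m\approx0.630n$ and $m\approx1.708n$.
\end{abstract}

\maketitle

\section{Introduction}

Let \ggnp{} and \ggnm{} be the directed graphs obtained from $G(n,p)$ and
$G(n,m)$ by tossing a fair coin for the direction of each edge. Write
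$v\to w$ if there is a directed path, possibly of length 0, from $v$ to $w$.
Fix distinct vertices $a,s,b$, and let $A:=\{a\to s\}$ and $B:=\{s\to b\}$.
Probabilities refer to the graph and the orientation together (the annealed
case).

Alm and Linusson \cite{AL} found that $A$ and $B$ are positively correlated
in a random tournament on $n\ge5$ vertices. For a fixed edge density and
large $n$, Alm, Janson and Linusson \cite{AJL1} proved that $\Cov(A,B)$ is
negative below a threshold and positive above it. The threshold is
$\frac12$ for \ggnp. For \ggnm{} it is the root $p_{\mathsf c}\approx0.7993$
of $3e^{-2p(1-p)/(2-p)^2}=4-2p$. Their computations pointed to two more
changes of sign for \ggnp, near $0.36/n$ and $7.5/n$, and to no more for
\ggnm. In \cite{AJL2} they proved that in \ggnp{} with $p=2c/n$,
\begin{equation}\label{old}
\Cov(A,B)=\frac{c^3\bigl(1-(2-c)(1-c)^3\bigr)}{(1-c)^5n^3}+O(c^4n^{-4}),
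\end{equation}
uniformly for $c\le c'$, where $c'<1$ is fixed; see
\cite[Theorem 1.1]{AJL2} and the comment following it.

We extend \eqref{old} through the phase transition to all sparse densities,
in both models. Put $\kappa:=0$ for \ggnp. For \ggnm{} put $\kappa:=1$ and
$p:=m/\binom n2$. In both cases let $c:=np/2$. For $c>1$, let
$\theta\in(0,1)$ solve $1-\theta=e^{-c\theta}$, and let $\eta:=1-\theta$ and
$d:=c\eta<1$. Define
\begin{align*}
g_\kappa(c)&:=c^3\bigl(1-(2-c)(1-c)^3\bigr)-\kappa c(1-c), && c<1,\\
h_\kappa(c)&:=2-4\kappa\theta+\frac{(1+d^2)\theta}{1-d\eta}-c\theta(1-d)^2,
&& c>1.
\end{align*}
For the critical window, let $W$ be a standard Brownian motion, and let
$T(\gl,\ell)$ be the first $t>0$ with $\ell+W(t)+\gl t-t^2/2=0$. Let
$f(\gl)$ be the limit of $n^{-1/3}$ times the expected size of the component
of a given vertex in $G(n,n^{-1}+\gl n^{-4/3})$; see \cite{JW} for its
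existence and a formula. Let $s_r$ be the sum of $1/|\mathrm{Aut}|$ over the
unlabelled strongly connected directed multigraphs with $2r$ vertices, all
of total degree 3. (Automorphisms act on vertices and arcs, so
$s_1=\frac12$.) Set
\begin{equation}\label{Phi}
\Xi(\ell):=1+\sum_{r\ge1}\frac{s_r\ell^{3r}}{(3r-1)!},\qquad
\Phi(\gl):=\int_0^\infty \ell e^{\gl\ell}\,\Xi(\ell)\,
\E e^{-\ell T(\gl,\ell)}\,\mathrm d\ell-f(\gl)^2 .
\end{equation}

\begin{theorem}\label{T1}
Let $c=c(n)>0$. The following hold in both \ggnp{} and \ggnm{} as
$n\to\infty$.
\begin{enumerate}
\item[(i)] If $n(1-c)^3\to\infty$, then
\[\Cov(A,B)=\frac{g_\kappa(c)+o(c^{3-2\kappa})}{(1-c)^5\,n^3}.\]
\item[(ii)] If $n^{1/3}(c-1)\to\gl\in\mathbb R$, then
\[\Cov(A,B)\sim\Phi(\gl)\,n^{-4/3},\qquad\text{and}\quad 0<\Phi(\gl)<\infty.\]
\item[(iii)] If $n(c-1)^3\to\infty$ and $c=O(1)$, then
\[\Cov(A,B)=\frac{c\theta^3\eta^2}{(1-d)^2}\cdot\frac{h_\kappa(c)+o(1)}n.\]
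\item[(iv)] If $c\to\infty$ and $p\to0$, then
\[\Cov(A,B)\sim(1-p)^{n-1}-(1-p/2)^{2n-2}<0.\]
\end{enumerate}
\end{theorem}

Every sequence with $p\to0$ has a subsequence of one of these four kinds,
and densities bounded away from 0 are treated in \cite{AJL1}. Our second
theorem shows that the picture suggested in \cite{AJL1} for \ggnm{} fails
for large $n$.

\begin{theorem}\label{T2}
Let $c_*\approx0.630$ be the unique zero of $g_1$ in $(0,1)$, and let
$c^*\approx1.708$ be the unique zero of $h_1$ in $(1,\infty)$. For all large
$n$ there are real numbers
\[m_1\sim c_*n,\qquad m_2\sim c^*n,\qquad m_3\sim p_{\mathsf c}\tbinom n2\]
such that $\Cov(A,B)$ in \ggnm{} is negative for $0<m<m_1$ and $m_2<m<m_3$,
and positive for $m_1<m<m_2$ and $m>m_3$.
\end{theorem}

\begin{remark}
Letting $\gl\to\pm\infty$ slowly and comparing (ii) with (i) and (iii), we
get $\Phi(\gl)\sim|\gl|^{-5}$ as $\gl\to-\infty$ and
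$\Phi(\gl)\sim\frac{80}3\gl$ as $\gl\to+\infty$. The function $h_0$ also has
a unique zero, $c\approx3.756$, which accounts for the value $7.5/n$ above.
The decimal approximations are not used in the proofs.
\end{remark}

Here is a sketch of the argument. The covariance is essentially that of the
number of vertices reachable from $s$ and the number of vertices that reach
$s$. Below and inside the window, these two numbers interact through the
strong component of $s$, whose law we can write down. Above the window, the
relation $\to$ is close to a product set $U\times V$, and we compute the
covariance matrix of $|U|$ and $|V|$. Monotonicity alone does not carry the
results over to \ggnm, as the terms with $\kappa$ show. We prove instead
that the probabilities in \ggnm{} are locally very close to polynomials in
$m$, and recover them from their binomial averages. This is a real-variable
form of depoissonization, cf.\ \cite{JS}.

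We use \eqref{old} as it stands. There is related work on the random digraph
with independent arcs: see \cite{Karp} for its transitive closure,
\cite{PP} for the fluctuations of its giant strong component, and
\cite{Coulson,DPRRW,GS} for its critical strong components.

\begin{open}
Our proofs give no explicit bound on $n$ in Theorem \ref{T2}. What is the
smallest $n$ for which \ggnm{} has three changes of sign? It would also be
interesting to have an analogue of Theorem \ref{T1} for the quenched
covariance of \cite{AJL1}.
\end{open}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S:pf}

The estimates needed here are proved in Section \ref{S:L}. Throughout,
\[q:=\frac p2=\frac cn,\qquad \nu:=\binom n2,\qquad \eps:=|c-1|,\qquad
\gL:=n\eps^3,\qquad\sigma:=\min(\eps^{-1},n^{1/3}).\]
We write $O(n^{-\infty})$ for a quantity that is $O(n^{-r})$ for every fixed
$r$, and similarly $O(\gL^{-\infty})$. We pass to subsequences freely.

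For a vertex or a set $S$, let $\Out S$ be the set of vertices reachable
from $S$, and $\In S$ the set of vertices that reach $S$. Put $X:=\Out s$,
$Y:=\In s$ and $K:=X\cap Y$, and let $x,y,z$ be the sizes of these sets
minus 1. By symmetry, $\P(A)=\P(B)=\E x/(n-1)$ and
$\P(A\cap B)=\E(xy-z)/((n-1)(n-2))$. Hence
\begin{equation}\label{basic}
(n-1)(n-2)\Cov(A,B)=\Cov(x,y)+\frac{(\E x)^2}{n-1}-\E z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1} for \ggnp]
Part (i) follows from \eqref{old} if $c$ is bounded away from 1, and from
Lemma \ref{L:sub} if $c\to1$. Parts (ii) and (iii) are Lemmas \ref{L:crit}
and \ref{L:super}. Part (iv) follows from Lemmas \ref{L:large} and
\ref{L:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for \ggnm]
Let $F(m)$ and $G(m)$ be the probabilities of $A$ and $A\cap B$ in \ggnm,
and let $\psi:=G-F^2$. Let $\phi(c)$ and $\Cov_p$ denote $\P(A)$ and
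$\Cov(A,B)$ in \ggnp. If $M\sim\Bin(\nu,p)$, then
\begin{equation}\label{mix}
\E F(M)=\phi(c),\qquad \E\psi(M)=\Cov_p-\Var F(M).
\end{equation}
Lemma \ref{L:dense} covers $c\ge10\log n$, so two cases remain.

\step{Case 1: $\eps\le n^{-0.255}$.}
Let $p_\pm:=(m\pm\sqrt n\log n)/\nu$ and $c_\pm:=np_\pm/2$. Since $F$ and
$G$ are increasing, Chernoff's bound gives
\[\Cov_{p_-}-\delta\le\psi(m)\le\Cov_{p_+}+\delta,\qquad
\delta=\phi(c_+)^2-\phi(c_-)^2+O(n^{-\infty}).\]
By (F3) below,
$\phi(c_+)/\phi(c_-)=1+O(\sigma n^{-1/2}\log n)=1+o(1/(1+\gL))$. The results
for \ggnp, together with (F1), (F3) and \eqref{PA}, show that
$\Cov_{p_\pm}\sim\Cov_p\asymp\phi(c)^2/(1+\gL)$. Thus $\psi(m)\sim\Cov_p$.
This is the assertion, since the terms with $\kappa$ tend to 0 as $c\to1$.

\step{Case 2: $\eps>n^{-0.255}$ and $c<10\log n$.}
In the cases (i), (iii), (iv), respectively, let
\[\Sigma:=\frac c{n^3\eps^5},\quad \frac\eps n,\quad \frac{c^2e^{-2c}}n .\]
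We must find $\psi(m)$ within $o(\Sigma)$, and $\Sigma\ge n^{-21}$.

Fix a large $k$. By Lemma \ref{L:diff} and Newton's interpolation formula,
on the interval $|m'-m|\le n^{0.505}$, $m'\ge0$, both $F$ and $G$ are within
$O(n^{3-0.005k})=O(n^{-100})$ of polynomials of degree less than $k$.
For $0\le i\le2k$, let $p_i:=(m+i\sqrt m)/\nu$, $c_i:=np_i/2$ and
$M_i\sim\Bin(\nu,p_i)$. Each $M_i$ lies in the interval with probability
$1-O(n^{-\infty})$, and the polynomials are $n^{O(1)}$ on $[0,\nu]$. We may
therefore apply Lemma \ref{L:poly} to $F$ and $\psi$, with errors
$O(n^{-100})$. By \eqref{mix},
\begin{equation}\label{invert}
\psi(m)=\sum_i a_i\bigl(\Cov_{p_i}-\Var F(M_i)\bigr)+O(n^{-100}),
\end{equation}
where $a_i=O(1)$, $\sum a_i=1$ and $\sum ia_i=0$. We have
$c_i-c=O(\sqrt{c/n})$, so the results for \ggnp{} give
$\Cov_{p_i}=\Cov_p+o(\Sigma)$. (If $c\to0$, both sides are $o(\Sigma)$.)

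Let $\phi_0(c):=c/((1-c)n)$ in case (i) and $\phi_0(c):=\theta^2$ in case
(iii). In case (iv), let $\phi_0$ be the constant function with value
$\phi(c)$. Then $\phi_0'(c)\sqrt{c/n}=O(\sqrt\Sigma)$, and
\begin{equation}\label{lin}
\phi(c_i)=\phi_0(c)+\phi_0'(c)(c_i-c)+o(\sqrt\Sigma).
\end{equation}
Indeed, in case (i), (F1) gives
$\phi-\phi_0=O(n^{-2}\eps^{-4})=O(\sqrt{\Sigma/(c\gL)})$. This suffices if
$m\to\infty$; if $m$ is bounded, use $c/n\le\phi\le\phi_0$ instead. In case
(iii) use \eqref{PA}. In both cases the Taylor remainder of $\phi_0$ is
$O(\sqrt{\Sigma/(\eps n)})$. In case (iv) use the bound on $\phi'$ in Lemma
\ref{L:large}.

Let $F_0(m'):=\phi_0(c)+\phi_0'(c)(m'-m)/(n-1)$. By \eqref{lin},
$\E(F-F_0)(M_i)=o(\sqrt\Sigma)$ for all $i$, so Lemma \ref{L:poly} gives
$\|(F-F_0)(M_i)\|_2=o(\sqrt\Sigma)$. Hence
$\Var F(M_i)=\phi_0'(c)^2(m+i\sqrt m)/n^2+o(\Sigma)$, and \eqref{invert}
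becomes
\begin{equation}\label{transfer}
\psi(m)=\Cov_p-\frac cn\,\phi_0'(c)^2+o(\Sigma).
\end{equation}
Since $\mathrm d\theta/\mathrm dc=\theta\eta/(1-d)$, this is the assertion.
\end{proof}

If $c$ stays in a compact subset of $(0,1)\cup(1,\infty)$, then all errors in
Case 2 have relative order $O(n^{-1/8})$, by \eqref{old}, (F1) and Lemma
\ref{L:super}. For such $c$, the terms $o(\cdot)$ in (i) and (iii) are thus
$O(n^{-1/8})$.

\begin{proof}[Proof of Theorem \ref{T2}]
We first study the limits. The function
$g_1(c)/c=c^2(1-(2-c)(1-c)^3)-(1-c)$ goes from $-1$ to $1$ on $(0,1)$. At a
zero, the increasing factor $1-(2-c)(1-c)^3$ is positive, so the derivative
is positive. Thus there is exactly one zero, and it is simple.

For $h_\kappa$ use the variable $t:=c\theta\in(0,\infty)$. Then
$\eta=e^{-t}$, the function $d=t/(e^t-1)$ decreases, and
$\theta/(1-d\eta)=1/(1+v)$ with $v:=(e^t-1-t)/(e^t-1)^2$. Since
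$c\ge1+\theta/2$, we have $e^tv=1-(c-1)\eta/\theta\le1-\eta/2$. Therefore
$-v'=(2e^tv-1)/(e^t-1)\le\eta$, and
\[\mathrm dh_\kappa/\mathrm dt\le(2-4\kappa)\eta-(1-d)^2 .\]
So $h_1$ has a negative derivative, and goes from $10/3$ to $-\infty$.
(Also, $h_0>0$ for $t\le2$, while $h_0$ decreases to $-\infty$ for $t\ge2$.)

By Theorem \ref{T1} and \cite[Theorem 2.2]{AJL1}, $\psi(m)$ has the stated
sign for large $n$, except possibly when $c$ is in an arbitrarily small
fixed neighbourhood of $c_*$ or $c^*$, or $p$ in one of $p_{\mathsf c}$. It
suffices to show that a positive multiple of $\psi$ is strictly monotone in
each of these three ranges.

Near $c_*$ or $c^*$ we have $n^j\psi(m)=h(c)+O(n^{-1/8})$, where $j=3$ or
$1$, and $h$ is smooth with $h'\ne0$. By Lemma \ref{L:diff}, $\psi$ is within
$O(n^{-100})$ of a polynomial $P$ of bounded degree on $|m'-m|\le n^{15/16}$.
On this interval,
\[n^jP(m')-h(c)-h'(c)(m'-m)/(n-1)=O(n^{-1/8}).\]
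By Markov's inequality for polynomials, the derivative of the left side is
$O(n^{-17/16})$. Hence $n^j(\psi(m+1)-\psi(m))=(h'(c)+o(1))/n$.

Finally let $0.7\le p\le0.9$. By Lemmas \ref{L:Q} and \ref{L:dense},
\[\frac{\psi(m)}{Q(n-1)^2}=3\,\frac{Q(2n-3)}{Q(n-1)^2}-4+O(n^{-4}),\]
because $\P(s\text{ isolated})/Q(n-1)^2$ is exponentially small. By Lemma
\ref{L:Q}, the quotient on the right grows by $\Omega(n^{-2})$ when $m$ grows
by 1. So the left side is strictly increasing.
\end{proof}

\section{Lemmas}\label{S:L}

We work in $D=\ggnp$ unless we say otherwise. Put $q':=q/(1-q)$ and
$\rho:=(1-2q)/(1-q)^2=1-q'^2$. Let $C(S)$ be the union of the components of
the undirected graph $G(n,q)$ that meet $S$. Let $\chi_N$ be the value of
$\E|C(v)|$ in $G(N,q)$; it increases with $N$. For a directed graph $H$, let
$Z(H)$ be the number of ordered pairs $(v,w)$ with $v\to w$.

Exploring $\Out S$ one arc at a time gives the following facts, and their
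mirror images for $\In S$. The first is due to McDiarmid \cite{McD}, and the
third follows from the other two.
\begin{enumerate}
\item[(E1)] $\Out S$ has the same law as $C(S)$.
\item[(E2)] Given $R=\Out S$ and $D[R]$, the graph $D-R$ is a copy of
$\vec G(n-|R|,p)$. Independently of it, the arcs from outside into $R$ are
present independently with probability $q'$.
\item[(E3)] For disjoint $R,R'$,
$\P(\Out v=R,\ \In w=R')=\P(C(v)=R,\ C(w)=R')$.
\end{enumerate}
In particular, $\phi(c)=(\chi_n-1)/(n-1)$ and $\E Z(D)=n\chi_n$. We use the
following known results on $G(n,q)$, whose two largest components have
sizes $L_1\ge L_2$.
\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1 and Section 3]{JL}. If $c<1$, then
$\chi_n\le\eps^{-1}$. If also $\gL\to\infty$, then
$\chi_n=\eps^{-1}(1+O(\gL^{-1}))$ and $\E|C(v)|^2\sim\eps^{-3}$.
\item[(F2)] \cite{AN}. $\E|C(v)|^r=O(\chi_n^{2r-1})$ for each integer
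$r\ge1$.
\item[(F3)] \cite[Theorems 1.2 and 2.1]{JW}.
$\frac{\mathrm d}{\mathrm dc}\log\chi_n=O(\sigma)$ uniformly. If
$n^{1/3}(c-1)\to\gl$, then $n^{-1/3}\chi_n\to f(\gl)\in(0,\infty)$.
\item[(F4)] \cite{ML}. If $n^{1/3}(c-1)\to\gl$ and $n^{-1/3}|S|\to\ell>0$,
then $n^{-2/3}|C(S)|\to T(\gl,\ell)$ in distribution.
\item[(F5)] \cite[Theorem 4]{BR}. Let $1<c=O(1)$ and $\gL\to\infty$. If
$\omega\to\infty$ and $\omega=O(\sqrt\gL)$, then
$\P(|L_1-\theta n|\ge\omega\sqrt{n/\eps})=e^{-\Omega(\omega^2)}$. If
$\eps^2t\to\infty$ and $t=O(\eps n)$, then
$\P(L_2>t)=O(\eps n/t)e^{-\Omega(\eps^2t)}$.
\item[(F6)] By the usual comparison with a branching process,
$\P(|C(v)|\ge t)=O(\eps+t^{-1/2})$. For $c<1$ this probability is also
$O(e^{-\Omega(\eps^2t)})$.
\end{enumerate}

Put $L:=\min(\eps,1)^{-2}\log^2n$. Call $D$ \emph{regular} if $v\to w$
whenever $|\Out v|>L$ and $|\In w|>L$.

\begin{lemma}\label{L:reg}
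If $\eps\ge n^{-0.26}$, then $D$ is regular with probability
$1-O(n^{-\infty})$.
\end{lemma}

\begin{proof}
By (E3), the probability of failure is at most $n^2\P(L_2>L)$. Use (F6) for
$c<1$ and (F5) for $1<c\le10$. For $c>10$, counting spanning trees shows
that the expected number of components of size $j\le n/2$ is at most
$n(ce^{1-c/2})^j\le n2^{-j}$.
\end{proof}

\subsection{Below and inside the window}

\begin{lemma}\label{L:mom}
Let $\frac13\le c\le1+O(n^{-1/3})$. For fixed integers $i\ge0$ and $r\ge1$,
\begin{equation}\label{mom}
\E(|X|^iz^r)=O(\sigma^{2i+r+1}/n),\qquad \E(|X|^r|Y|)=O(\sigma^{2r}).
\end{equation}
Moreover, if $\E^+$ denotes expectation in $\vec G(n+1,p)$, then
\begin{align}
\E^+z&=nq^2\E(|X||Y|)+O(n^{-2/3}),\label{plusz}\\
\E^+(xy)&=(1+o(1))q^2\E Z(D)^2+O(\sigma^2/n).\label{plusxy}
\end{align}
In particular, $\|Z(D)\|_2=O(n\sigma)$.
\end{lemma}

\begin{proof}
By (F1)--(F3), $\E|X|^r=O(\sigma^{2r-1})$. The set $X$ is determined by
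$D-s$ and the arcs leaving $s$, and $z>0$ requires an arc from $X$ to $s$.
Hence $\P(z>0\mid X)\le q'|X|$.

Let $j\ge\max(\sigma,2)$ and $t:=\sigma^{3/2}j^{1/2}/16$. Condition on $X$
and $D[X]$, which determine $K$, and suppose that $|K|\ge j$ and $|X|<t$.
Explore $Y$ outside $X$, starting from $j$ vertices of $K$. Until $t$
vertices have been found, the number of new vertices in a step dominates
$\Bin(\lceil n-2t\rceil,q)$, by (E2). This law has variance at most 2 and
mean at least $1-1/\sigma-4t/n$. Since $t(1/\sigma+4t/n)\le j/2$,
Kolmogorov's inequality shows that $|Y|<t$ has conditional probability at
most $8t/j^2\le\frac12$. By the symmetry between $X$ and $Y$, for every fixed
$k$,
\[\P(|K|\ge j)\le4\P(z>0,\ |X|\ge t)\le4q't^{-k}\E|X|^{k+1}
=O\bigl(n^{-1}\sigma(\sigma/j)^{k/2}\bigr).\]
Thus each moment of $z/\sigma$, and of $\mathbf 1_{z>0}|X|/\sigma^2$, is
$O(\sigma/n)$. H\"older's inequality gives the first part of \eqref{mom}.
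The second part follows, since
$\E(|Y|\mid X,D[X])\le(1+z)(1+nq'\chi_n)$ and $\sigma^3\le n$.

Now add a new vertex to $D$. Let $\xi$ count its arcs to a set $I$, and
$\xi'$ its arcs from a set $J$. The indicator of $\xi\xi'>0$ lies between
$\xi\xi'(1-(\xi+\xi'-2)/2)$ and $\xi\xi'$, so
\begin{equation}\label{bonf}
\P(\xi\xi'>0)=q^2(|I||J|-|I\cap J|)+O\bigl(q^3|I||J|(|I|+|J|)\bigr).
\end{equation}
With $I=Y$ and $J=X$, this is the probability that the new vertex is in the
strong component of $s$. By \eqref{mom}, this gives \eqref{plusz}.

For \eqref{plusxy}, let the new vertex play the role of $s$, and sum
\eqref{bonf} with $I=\In w$ and $J=\Out v$ over all $v,w$. The terms
$|I||J|$ sum to $Z(D)^2$. The terms $|I\cap J|$ sum to
$\sum_u|\In u||\Out u|$, which has mean $O(n\sigma^2)$. Finally, all the sets
$I,J$ have size at most $n^{3/4}$ with probability $1-O(n^{-\infty})$. The
last assertion follows from \eqref{plusxy} and \eqref{mom}.
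\end{proof}

Let $\alpha_j$ be $\binom{n-1}{j-1}$ times the probability that
$\vec G(j,p)$ is strongly connected. For a fixed set $S$ of size $j$, let
$\zeta_j:=|\Out S|$, and let $\xi_j$ be the number of arcs leaving $S$.

\begin{lemma}\label{L:K}
For all $j$ and $t$,
\begin{equation}\label{lawK}
\P(|K|=j,\ |X|=t)=\alpha_j\E\bigl((1-q')^{j(\zeta_j-j)-\xi_j};\ \zeta_j=t\bigr).
\end{equation}
If $c=O(1)$ and $2\le j=O(n^{1/3})$, then $n\alpha_j=O(c^j)$. If also
$j\to\infty$ and $n^{-1/3}j\to\ell\ge0$, then
$n\alpha_jc^{-j}\to\Xi(\ell)<\infty$.
\end{lemma}

\begin{proof}
For $S\ni s$, we have $K=S$ if and only if $D[S]$ is strongly connected and
no arc goes from $(\Out S)\setminus S$ to $S$. Given $D-S$ and the arcs
leaving $S$, there are $j(\zeta_j-j)-\xi_j$ possible such arcs, each present
independently with probability $q'$. This proves \eqref{lawK}.

The rest is the usual counting by ears and kernels, cf.\
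\cite{Wright,Coulson,DPRRW}. Let $N_{j,r}$ count the strongly connected
oriented graphs on $j\ge3$ labelled vertices with $j+r$ arcs. Such a graph is
a cycle through a given vertex with $r$ directed ears added in turn. Choosing
the order of the vertices, the lengths of the ears and their ends gives
$N_{j,r}\le(j-1)!\binom{j+r-1}rj^{2r}$. Hence
$\sum_rN_{j,r}(2q)^r/(j-1)!\le(1-2j^2q)^{-j}=O(1)$. This proves the bound,
and allows us to take limits termwise in
\[\alpha_j=\binom{n-1}{j-1}\sum_{r\ge0}N_{j,r}\,q^{j+r}(1-p)^{\binom j2-j-r}.\]
We have $N_{j,0}=(j-1)!$. For fixed $r\ge1$, suppressing the vertices of
total degree 2 leaves one of finitely many kernels. A kernel has $k\le3r$
arcs, with equality exactly when it is cubic, and it arises from
$(1+o(1))j!\,j^{k-1}/((k-1)!\,|\mathrm{Aut}|)$ graphs. So
$N_{j,r}\sim(j-1)!\,s_rj^{3r}/(3r-1)!$.
\end{proof}

\begin{lemma}\label{L:sub}
If $c<1$, $\eps\to0$ and $\gL\to\infty$, then
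$\Cov(A,B)\sim\eps^{-5}n^{-3}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{xz}
\E(xz)\sim2\eps^{-4}/n .
\end{equation}
Let $j=O(1/\eps)$. By inclusion--exclusion and (F1),
$\E\zeta_j=j\chi_n+O(j^2\eps^{-3}/n)\sim j/\eps$. Since $\zeta_j$ is
dominated by a sum of $j$ independent copies of $|C(v)|$, also
$\E\zeta_j^2=O(\eps^{-4})$. The weight in \eqref{lawK} therefore changes
$\E\zeta_j$ by at most $q'j\E\zeta_j^2=o(\eps^{-2})$. By Lemma \ref{L:K},
\[n\eps^4\E(xz;\ |K|\le R/\eps)\to\int_0^R\ell^2e^{-\ell}\,\mathrm d\ell\]
for fixed $R$. The rest of $n\eps^4\E(xz)$ is $O(1/R)$ by \eqref{mom}, and
\eqref{xz} follows.

Mark the vertices of $G(N,q)$ independently with probability $1-(1-q')^j$,
and let
\[\mu(N,j):=N\E\bigl(1-(1-q')^{j|C(v)|}\bigr)\]
be the expected size of the union of the marked components. By (E2),
\[\E(y\mid X,D[X])=z+\mu(n-|X|,z+1)=\mu(n-1,1)-R_1+R_2,\]
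where $R_1:=\mu(n-1,1)-\mu(n-|X|,1)$ and
$R_2:=z+\mu(n-|X|,z+1)-\mu(n-|X|,1)$.

Put $t:=\eps^{-2}\gL^{1/2}=o(\eps n)$. By (F1), $\chi_N\sim1/\eps$ uniformly
for $n-2t\le N\le n$. Adding one vertex shows that
\[\mu(N,1)-\mu(N-1,1)=\E\bigl((1-(1-q')(1-q)^\xi)\chi_{N-\xi}\bigr),\]
where $\xi$ is the size of the marked union in $G(N-1,q)$. Here
$\E\xi=O(1/\eps)$ and $\E\xi^2=O(\eps^{-3})$, so
$\E(\xi;\xi>t)=o(1/\eps)$; moreover $\E\xi\sim1/\eps$ for $N\ge n-t$. The
increment is thus $O(1/(n\eps^2))$ for all $N\le n$, and
$\sim1/(n\eps^2)$ for $N\ge n-t$. Hence $R_1=O(x/(n\eps^2))$ always, and
$R_1=(1+o(1))x/(n\eps^2)$ if $|X|\le t$.

Similarly, the definition of $\mu$ gives $R_2=O(z/\eps)$ always, and
$R_2=(1+o(1))z/\eps+O(z^2/\gL)$ if $|X|\le t$. By (F2) and \eqref{mom}, the
event $|X|>t$ contributes a fraction $O(\gL^{-1/2})$ of $\E x^2$ and of
$\E(xz)$, and $\E(xz^2)=O(\eps^{-5}/n)$. So (F1) and \eqref{xz} give
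\[\E(xR_1)\sim\eps^{-5}/n,\qquad \E(xR_2)\sim2\eps^{-5}/n,\qquad
\E x\,\E(R_1+R_2)=O(\eps^{-4}/n).\]
Thus $\Cov(x,y)\sim\eps^{-5}/n$. The other terms on the right of
\eqref{basic} are $O(\eps^{-2}/n)$.
\end{proof}

\begin{lemma}\label{L:crit}
If $n^{1/3}(c-1)\to\gl$, then $n^{4/3}\Cov(A,B)$ and $n^{-8/3}\Var Z(D)$ both
tend to $\Phi(\gl)$, and $0<\Phi(\gl)<\infty$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the integral in \eqref{Phi}. If $n^{-1/3}j\to\ell>0$, then
$q'\xi_j\to0$ in probability, so Lemma \ref{L:K} and (F4) give
\[n\P(|K|=j)\to e^{\gl\ell}\,\Xi(\ell)\E e^{-\ell T(\gl,\ell)}.\]
The left side is bounded for $2\le j\le Rn^{1/3}$, and
$n^{1/3}\E(z;\ |K|>Rn^{1/3})=O(1/R)$ by \eqref{mom}. Hence
$n^{1/3}\E z\to\Psi<\infty$. The same holds with $n+1$ vertices, so
\eqref{plusz} gives $n^{-2/3}\E(xy)\to\Psi$. Now \eqref{basic} and (F3) give
the first limit. The second follows from \eqref{plusxy} and
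$\E Z(D)=n\chi_n$.

It remains to bound the variance from below. Let $R:=\sqrt{f(\gl)+2}$. Let
$N$ count the strong components with size in $[n^{1/3},2n^{1/3}]$. Let $N'$
count those of them, $S$ say, with $|\Out S|,|\In S|\ge Rn^{2/3}$. Since
$\P(R<T(\gl,\ell)<2R)>0$, Lemma \ref{L:K}, (F4) and Fatou's lemma show that
\[\P\bigl(n^{1/3}\le|K|\le2n^{1/3},\ R<n^{-2/3}|X|<2R\bigr)=\Omega(n^{-2/3}).\]
Given this event, $|Y|\ge Rn^{2/3}$ with probability $\Omega(1)$, by (E2)
and by (F4) with parameter $\gl-2R$. Thus $\E N'=\Omega(1)$. Disjoint sets
span independent subgraphs, so
\[\E N(N-1)\le\Bigl(\sum_{n^{1/3}\le j\le2n^{1/3}}n\alpha_j/j\Bigr)^2=O(1).\]
By the Cauchy--Schwarz inequality, $\P(N'>0)=\Omega(1)$. On this event
$Z(D)\ge R^2n^{4/3}\ge\E Z(D)+n^{4/3}$ for large $n$. Hence $\Phi(\gl)>0$.
\end{proof}

\subsection{Above the window}

In this subsection $1<c=O(1)$ and $\gL\to\infty$. Then
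$\theta\asymp1-d\asymp\eps$ and $\eta\asymp1$. We use ghost vertices, as in
percolation theory \cite{AB}. Let $H$ be a copy of \ggnp. Let $\gG,\gG'$ be
independent random sets, each containing every vertex independently with
probability $\gamma$, where $\gamma\asymp\eps^2\gL^{-3/4}$. In $H$, put
\[U:=\In\gG,\qquad V:=\Out\gG'.\]
Both $|U|$ and $|V|$ are distributed as $\tau:=|C(\gG)|$.

\begin{lemma}\label{L:tau}
For each fixed $r$, $\|\tau-\theta n\|_r=O(\sqrt{n/\eps})$. Moreover,
\[\E\tau=\theta n+O\bigl(\gL^{-1/8}\sqrt{n/\eps}\bigr),\qquad
\Var\tau=\frac{\theta\eta n}{(1-d)^2}\bigl(1+O(\gL^{-1/8})\bigr).\]
\end{lemma}

\begin{proof}
We use the standard exploration, as in \cite{Karp}. It gives
$\tau=\min\{t\ge0:N_t=t\}$, where $N_t$ counts the values at most $t$ among
$n$ independent variables, each exceeding $t$ with probability
$(1-\gamma)(1-q)^t$. Let $M_t:=N_t-\E N_t$. Then $(1-q)^{-t}M_t$ is a
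martingale, and the increments of $M$ are centred binomial variables. Doob's
inequality gives, for integers $0\le t_0\le t_1\le n$,
\begin{equation}\label{doob}
\Bigl\|\max_{t\le t_1}|M_t|\Bigr\|_r=O(\sqrt{\gamma n+t_1}),\qquad
\Bigl\|\max_{t_0\le t\le t_1}|M_t-M_{t_0}|\Bigr\|_r=O(\sqrt{t_1-t_0}).
\end{equation}
Further, $\E N_t-t=u(t)+\Theta(\gamma n)$, where $u(t):=n(1-e^{-qt})-t$. On
$[0,n]$ we have $-u''\asymp1/n$, and $u(0)=u(\theta n)=0$. So
$u(t)=\Theta(1)\,t(\theta n-t)/n$.

If $\tau\le\theta n/2$, then $|M_t|=\Omega(\gamma n+\eps t)$ for some $t$.
Apply \eqref{doob} with $t_1$ about $2^i\gamma n/\eps$, $i\ge0$. Since
$\gamma\eps n\asymp\gL^{1/4}$, we get
$\P(\tau\le\theta n/2)=O(\gL^{-\infty})$. If $\tau>\theta n/2$, then
$|\tau-\theta n|=O(n(|M_\tau|+\gamma n)/\tau)$. By \eqref{doob} on dyadic
intervals, $\|\max_{\theta n/2\le t\le n}|M_t|/t\|_r=O((\eps n)^{-1/2})$.
This proves the first assertion.

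Taylor's formula at $\theta n$ gives
\[(1-d)(\tau-\theta n)=M_\tau+O\bigl(\gamma n+(\tau-\theta n)^2/n\bigr).\]
So $\|M_\tau\|_4=O(\sqrt{\eps n})$, and the error term has $L^2$ norm
$O(\gL^{-1/4}\sqrt{\eps n})$. With probability $1-O(\gL^{-\infty})$,
\begin{equation}\label{typ}
|\tau-\theta n|\le\eps n\gL^{-1/4}.
\end{equation}
Hence \eqref{doob} gives
$\|M_\tau-M_{\lfloor\theta n\rfloor}\|_2=O(\gL^{-1/8}\sqrt{\eps n})$. Finally,
$M_{\lfloor\theta n\rfloor}$ has mean 0 and variance
$\theta\eta n+O(\gamma n)$.
\end{proof}

Call $U$ or $V$ \emph{typical} if its size satisfies \eqref{typ}. Define
$t_*$ by $(n-t_*)q=(1+d)/2$. Then $t_*\asymp\theta n-t_*\asymp\eps n$, and
typical sets have more than $t_*$ elements. Let $\Upsilon$ be the size of the
symmetric difference of $U\times V$ and $\{(v,w):v\to w\text{ in }H\}$.

\begin{lemma}\label{L:prod}
$\chi_n=O(\eps^2n)$ and $\|\Upsilon\|_2=O(\eps^2n^2\gL^{-5/8})$.
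\end{lemma}

\begin{proof}
If $v\to w$ and $v\notin U$, then the path lies in $H-U$. So at most
$Z(H-U)+Z(H-V)$ pairs outside $U\times V$ have $v\to w$. By (E2),
monotonicity, and Lemma \ref{L:mom} for $\lfloor n-t_*\rfloor$ vertices,
\[\|Z(H-U)\|_2=O(n/\eps)+O(\gL^{-\infty})\|Z(H)\|_2 .\]
Since $Z(H)\le|U||V|+Z(H-U)+Z(H-V)$, we obtain $\|Z(H)\|_2=O(\eps^2n^2)$.
This bounds $\chi_n$, and gives $\|Z(H-U)\|_2=O(n/\eps)=O(\eps^2n^2/\gL)$.

It remains to count the pairs $(v,w)\in U\times V$ with $v\not\to w$. Let
$N_1$ count those with $|\In w|\ge t_*$. Given such a set $\In w$, the size
of $U\setminus\In w$ is dominated by the total size of $\Bin(n,\gamma)$
independent binomial branching processes with offspring mean at most
$(1+d)/2$. Each has size with $r$th moment $O(\eps^{1-2r})$. As
$\gamma\eps n\ge1$, the fourth moment of the total is
$O((\gamma n/\eps)^4)$. Also $\P(|\In w|\ge t_*)\le\chi_n/t_*=O(\eps)$. From
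\[N_1^4\le|V|^3\sum_{w:\,|\In w|\ge t_*}|U\setminus\In w|^4\]
and the Cauchy--Schwarz inequality, we get
$\|N_1\|_2=O(\gamma n^2)=O(\eps^2n^2\gL^{-3/4})$. The pairs with
$|\Out v|\ge t_*$ are handled symmetrically.

Let $N_2$ count the remaining pairs. By (E3), $\E N_2$ is the expected number
of pairs in $G(n,q)$ lying in distinct components, both smaller than $t_*$,
that meet $\gG$ and $\gG'$ respectively. Let $t:=\eps^{-2}\gL^{1/16}$. By
(F5), $L_1\ge t_*$ and $L_2\le t$ with probability $1-O(\gL^{-\infty})$, and
then both components have size at most $t$. On the complementary event we
bound the number of pairs by $|C(\gG)||C(\gG')|$. Exposing the two components
in turn and using (F6),
\[\E N_2\le n^2\gamma^2\bigl(\E\min(|C(v)|,t)\bigr)^2
+\eps^2n^2O(\gL^{-\infty})=O(\eps^2n^2\gL^{-11/8}).\]
We have $N_2\le|U||V|$, which is $O(\eps^2n^2)$ when $U$ and $V$ are typical.
By Lemma \ref{L:tau}, $\|N_2\|_2=O(\eps^2n^2\gL^{-11/16})$.
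\end{proof}

\begin{lemma}\label{L:UV}
$\displaystyle\Cov(|U|,|V|)=\frac{d\theta^2\eta\,n}{(1-d)^2(1-d\eta)}
+O(\gL^{-1/8}n/\eps)$.
\end{lemma}

\begin{proof}
Let $\Pi$ count the pairs with $v\notin U$, $w\notin V$ and $v\to w$. By
(E3), the pairs with $v\notin U$, $w\notin V$ and $v\not\to w$ have the same
expected number as the pairs in distinct components of $G(n,q)-C(\gG)$.
Therefore
\begin{equation}\label{UV}
\Cov(|U|,|V|)=\Var\tau-\E\bigl((n-\tau)\chi_{n-\tau}\bigr)+\E\Pi .
\end{equation}
By (F1), \eqref{typ} and $\chi_n=O(\gL/\eps)$, the middle expectation is
$(1+O(\gL^{-1/4}))\eta n/(1-d)$.

Choose $J=O(\eps^{-1}\log\gL)$ with $((1+d)/2)^J\le\gL^{-1}$. Let $\Pi'$ count
the directed paths with at most $J$ vertices that avoid $U\cup V$. A path
from $v$ to $w$ avoids $U\cup V$ exactly when $v\notin U$ and $w\notin V$. So
$\Pi-\Pi'$ is at most the number of paths in $H-U$ with more than $J$
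vertices, and $\Pi'-\Pi$ is at most the number of all paths in $H-U$ minus
$Z(H-U)$. Given a typical $U$, both bounds have mean $O(n/(\eps\gL))$, by
path counting and (F1). Given any $U$, the mean of $\Pi+\Pi'$ is at most
$n\chi_n+nJc^J\le\gL^{O(1)}n/\eps$. Hence
\begin{equation}\label{Pi}
\E\Pi=\sum_{1\le j\le J}\frac{n!}{(n-j)!}\,q^{j-1}\pi_j+O(n/(\eps\gL)).
\end{equation}
Here $\pi_j$ is the probability that a fixed set $S$ of size $j$ avoids
$U\cup V$, an event that does not depend on $H[S]$.

Let $j\le J$. Since $\eta^J\ge\gL^{-O(1)}$, exchangeability and \eqref{typ}
give
\begin{equation}\label{avoid}
\P(S\cap U=\emptyset)=\eta^j\bigl(1+O(\gL^{-1/5})\bigr).
\end{equation}
Condition on this event, which says that $R:=\Out S$ avoids $\gG$. Then $U$
is still typical with probability $1-O(\gL^{-\infty})$. Given a typical $U$,
the set $R$ is determined within $H-U$, and has mean size $O(j/\eps)$. So, with
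conditional probability $1-O(\gL^{-1/5})$, we have $|R|\le\eps n\gL^{-1/2}$
and no arc goes from $R\setminus S$ to $S$. (The expected number of such arcs
is $O(q'j^2/\eps)$.)

Now condition instead on $\gG$, $R$ and $H[R]$ with these properties. By
(E2), $\In S$ is distributed as in $\vec G(n-|R|+j,p)$, up to $O(j/n)$ in
total variation. For that graph the value of $\eta$ differs by
$O(\eps\gL^{-1/2})$. So \eqref{avoid} for that graph shows that $\In S$
avoids $\gG'$ with probability $\eta^j+O(\gL^{-1/5})$. Thus
\begin{equation}\label{pij}
\pi_j=\eta^{2j}+O(\eta^j\gL^{-1/5}).
\end{equation}
By \eqref{Pi}, $\E\Pi=\eta^2n/(1-d\eta)+O(\gL^{-1/5}n/\eps)$. The lemma
follows from \eqref{UV} and
\[\frac{\theta\eta}{(1-d)^2}-\frac\eta{1-d}+\frac{\eta^2}{1-d\eta}
=\frac{d\theta^2\eta}{(1-d)^2(1-d\eta)}.\qedhere\]
\end{proof}

\begin{lemma}\label{L:super}
We have
\begin{align}
\P(A)&=\theta^2+O\bigl(\gL^{-1/8}\sqrt{\eps/n}\bigr),\label{PA}\\
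\Cov(A,B)&=\frac{c\theta^3\eta^2}{(1-d)^2}\cdot
\frac{h_0(c)+O(\gL^{-1/8})}n.\notag
\end{align}
\end{lemma}

\begin{proof}
We may take $D=\vec G(n+1,p)$ and $H=D-s$, since changing $c$ by $O(1/n)$ is
absorbed by the error terms. The sets $\In w$ and $\Out v$ are taken in $H$.
We have
\[\E(x\mid H)=\sum_w\bigl(1-(1-q)^{|\In w|}\bigr)
=|V|\bigl(1-(1-q)^{|U|}\bigr)+O(q\Upsilon).\]
By Taylor's formula and Lemmas \ref{L:tau} and \ref{L:prod}, this is
\[\theta^2n+\theta(|V|-\theta n)+\theta d(|U|-\theta n)\]
up to an error with $L^2$ norm $O(\gL^{-1/8}\sqrt{\eps n})$. This proves
\eqref{PA}. The same holds for $y$ with $U$ and $V$ interchanged. Writing
$\delta:=\gL^{-1/8}\eps n$, we get
\begin{equation}\label{between}
\Cov\bigl(\E(x\mid H),\E(y\mid H)\bigr)
=\theta^2\bigl(2d\Var\tau+(1+d^2)\Cov(|U|,|V|)\bigr)+O(\delta).
\end{equation}

Next,
\begin{align*}
\Cov(x,y\mid H)&=\sum_{v,w}(1-q)^{|\Out v|+|\In w|}
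\bigl(\rho^{|\Out v\cap\In w|}-1\bigr)\\
&=-(1+O(1/n))\,q^2\sum_{v\to u\to w}(1-q)^{|\Out v|+|\In w|}.
\end{align*}
The last sum is $|U||V||U\cap V|(1-q)^{|U|+|V|}+O(n\Upsilon)$. By
\eqref{avoid} and \eqref{pij} with $j=1$,
$\E|U\cap V|=n(\theta^2+O(\gL^{-1/5}))$. With Lemma \ref{L:tau} and
$|U\cap V|\le|U|$, this yields
\begin{equation}\label{within}
\E\Cov(x,y\mid H)=-c^2\theta^4\eta^2n+O(\delta).
\end{equation}
In the same way,
\[\E(z\mid H)=|U\cap V|\bigl(1-(1-q)^{|U|}\bigr)\bigl(1-(1-q)^{|V|}\bigr)
+O(1+q\Upsilon).\]
So $\E z$ and $(\E x)^2/n$ both equal $\theta^4n+O(\delta)$, and they cancel
in \eqref{basic}. Now add \eqref{between} and \eqref{within}, and insert
Lemmas \ref{L:tau} and \ref{L:UV}.
\end{proof}

\subsection{Large average degree}

Put $\beta:=(1-q)^{n-1}$. The right side in Theorem \ref{T1}(iv) equals
$\beta^2(\rho^{n-1}-1)$.

\begin{lemma}\label{L:large}
If $c\to\infty$ and $c\le20\log n$, then
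$\Cov(A,B)\sim-c^2\beta^2/n\sim\beta^2(\rho^{n-1}-1)$, and
$\phi'(c)=O(\beta)=O(e^{-c})$.
\end{lemma}

\begin{proof}
Uniformly for $j\le2L$ we have $(1-q)^{j(n-j)}\sim\beta^j$. Counting spanning
trees gives
\begin{equation}\label{tree}
\P(|C(v)|=j)=O\bigl((ec)^{j-1}\beta^j\bigr).
\end{equation}
By Russo's formula, $\phi'(c)=\E(|C(a)||C(s)|;\ s\notin C(a))/(n(1-q))$. This
is $O(\beta)$ by \eqref{tree} and the proof of Lemma \ref{L:reg}.

A \emph{witness} for $A^c$ is one of the events
\[\{\Out a=S\},\qquad\{\In s=T\},\qquad\{\Out a=S,\ \In s=T\},\]
where $s\notin S$, $a\notin T$, $S\cap T=\emptyset$ and $|S|,|T|\le L$. Give
these the signs $+,+,-$ and the supports $S$, $T$, $S\cup T$. The signed sum
of their indicators is an indicator, and it equals that of $A^c$ when $D$ is
regular. Define witnesses for $B^c$ in the same way, from $\Out s$ and
$\In b$. By Lemma \ref{L:reg},
\[\Cov(A,B)=\sum\pm\Cov(\mathcal E,\mathcal E')+O(n^{-\infty}),\]
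summed over witnesses $\mathcal E$ for $A^c$ and $\mathcal E'$ for $B^c$, with
supports $R$ and $R'$. By \eqref{tree} and (E3),
$\sum|R|\P(\mathcal E)=O(\beta)$, and the terms with $|R|\ge2$ contribute
$O(c\beta^2)$.

\step{Case 1: $R\cap R'\subseteq\{s\}$.}
Consider the pairs of vertices on which both events depend. If
$s\in R\cap R'$, these include the pairs $\{s,w\}$ with $w\notin R\cup R'$.
There the two events forbid opposite arcs, and each such pair contributes a
factor $\rho$ to $\P(\mathcal E\cap\mathcal E')/(\P(\mathcal E)\P(\mathcal E'))$.
There are at most $|R||R'|$ other common pairs. On each of them, one event
only forbids an arc, and the other either does the same or depends only on
the opposite arc. Each contributes a factor $1+O(q)$. The witnesses with
$s\in R$ have total signed probability $(1+o(1))\beta$. So Case 1 contributes
\[(1+o(1))\beta^2(\rho^n-1)+O(q\beta^2)\sim-c^2\beta^2/n .\]

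\step{Case 2: $R\cap R'$ contains some $w\ne s$.}
By symmetry, $\sum_{R\ni w}\P(\mathcal E)$ is $O(\beta)$ for $w=a$ and
$O(\beta/n)$ for the other $w\ne s$. The same holds for $\mathcal E'$ with
$b$ in place of $a$. Hence $\sum\P(\mathcal E)\P(\mathcal E')=O(\beta^2/n)$.

At most nine pairs of witnesses occur at the same time. If a pair of the
present kind occurs, then one of $\Out a,\In s$ meets one of $\Out s,\In b$
outside $s$, and their union has $j\le2L$ vertices. Each vertex of the union
has no arc to, or no arc from, the complement. For a given set this has
probability $O((2\beta)^j)$. The union spans a connected graph, which either
contains two of $a,s,b$, or contains a cycle through $s$. Therefore
\[\sum\P(\mathcal E\cap\mathcal E')
=O\Bigl(\sum_{j\ge2}\tbinom n{j-2}j^{j-2}p^{j-1}(2\beta)^j
+\sum_{j\ge3}\tbinom n{j-1}j^jp^j(2\beta)^j\Bigr)=O(c\beta^2/n).\qedhere\]
\end{proof}

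As in \cite{AJL1}, let $Q(\ell)$ be the probability that $\ell$ given arcs,
on distinct pairs of vertices, are all absent. In \ggnp,
$Q(\ell)=(1-q)^\ell$.

\begin{lemma}\label{L:Q}
In \ggnm, $Q(\ell)=(1-q)^\ell e^{O(p)}$ for $\ell\le2n$. For
$0.7\le p\le0.9$ and large $n$, the quantity $\log(Q(2n-3)/Q(n-1)^2)$ grows
by at least $1/(2\nu)$ when $m$ is replaced by $m+1$.
\end{lemma}

\begin{proof}
We have $Q(\ell)=\E2^{-N}$, where $N$ is the hypergeometric number of edges
among the $\ell$ pairs. By \cite{VM}, $N$ is distributed as a sum of $\ell$
independent indicators. Their means $p_i$ satisfy $\sum p_i=\ell p$ and
$\sum(p_i-p)^2=\ell p(1-p)-\Var N=O(p)$. Since $Q(\ell)=\prod(1-p_i/2)$, the
first assertion follows.

Let $\E_*$ refer to the law of $N$ tilted by $2^{-N}$, and let $\mu:=\E_*N$.
The tilted variable is again a sum of independent indicators, so
$\E_*N^2=\mu^2+O(n)$. The ratios of consecutive point probabilities give
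$\E_*2N(\nu-\ell-m+N)=\E_*(\ell-N)(m-N)$, that is,
$\mu(2\nu-m-\ell)=\ell m-\E_*N^2$. Put $\pi:=p/(2-p)$ and
$u:=\ell/((2-p)\nu)$. We get first $\mu=\ell\pi+O(1)$, and then
$\mu=\ell\pi+\ell\pi(1-\pi)u+o(1)$. Adding a random arc changes $\log Q(\ell)$
by
\[\log\Bigl(1-\frac{\ell-\mu}{2(\nu-m)}\Bigr)
=-u+(\pi-\tfrac12)u^2+o(n^{-2}).\]
Take $\ell=2n-3$ and $\ell=n-1$. Since $\pi>\frac12$, the increment in the
lemma is at least $1/((2-p)\nu)+o(n^{-2})$.
\end{proof}

The next proof is the cut-set argument of \cite[Section 4]{AJL1}, with the
event that $s$ is isolated retained.

\begin{lemma}\label{L:dense}
If $c\ge10\log n$, then in both models
\[\Cov(A,B)=3Q(2n-3)-4Q(n-1)^2+\P(s\text{ \rm isolated})+O(n^{-4}\beta^2).\]
If also $p\to0$, then $\Cov(A,B)\sim\beta^2(\rho^{n-1}-1)$.
\end{lemma}

\begin{proof}
We have $\beta=O(n^{-10})$. The probability that $i$ given arcs and $j$ given
edges, all on distinct pairs, are absent is at most $(1-q)^i(1-p)^j$. For
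\ggnm{} this follows from negative association \cite{JP}.

Call a set \emph{closed} if no arc leaves it. The probability of a closed
set with size in $[3,n-3]$ is at most
$2\sum_{3\le j\le n/2}n^j(1-q)^{j(n-j)}=O(n^3\beta^3)$. Call $w$ \emph{poor}
if $|\Out w|\le2$ or $|\In w|\le2$. The probability of three poor vertices is
$O(n^6\beta^3)$. Outside these two events, $A^c\cap B^c$ implies that one of
$\Out a,\In s$ and one of $\Out s,\In b$ have a union with at most two
vertices. Up to probability $O(n\beta^3)$, the four combinations are
\begin{gather*}
\Out a=\{a\},\ \In b=\{b\};\qquad \Out a=\{a\},\ \Out s\subseteq\{a,s\};\\
\In b=\{b\},\ \In s\subseteq\{b,s\};\qquad s\text{ is isolated}.
\end{gather*}
(We have discarded the cases where $\{a,b\}$ is an isolated edge, or $s$ has a
single neighbour which is a sink or a source.) Each of the four implies
$A^c\cap B^c$. The first three have probability $Q(2n-3)$, and the pairwise
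intersections have probability $O(\beta^3)$. Similarly,
$\P(A^c)=2Q(n-1)+O(n\beta^2)$. This proves the formula.

If $p\to0$, then $\P(s\text{ isolated})=(1-p)^{n-1}(1+O(p))$ in both models.
By Lemma \ref{L:Q}, $\Cov(A,B)=\beta^2(\rho^{n-1}-1+O(p))$. Finally,
$1-\rho^{n-1}\asymp\min(1,np^2)$, which is of larger order than $p$.
\end{proof}

\subsection{Dependence on the number of edges}

Let $\Delta$ be the forward difference in $m$.

\begin{lemma}\label{L:diff}
Let $\eps\ge n^{-0.26}$ and $0\le c\le20\log n$. For each fixed $k$, both
$\Delta^kF(m)$ and $\Delta^kG(m)$ are $O(n^2(L/n)^k)$, and also
$O(n^{3-0.51k})$.
\end{lemma}

\begin{proof}
Add $k$ random arcs $e_i=(u_i,v_i)$, on distinct new pairs, to $D=\ggnm$. The
$k$th difference is the mean of the alternating sum, over
$I\subseteq\{1,\dots,k\}$, of the indicator of the event in
$D+\{e_i:i\in I\}$. This sum is bounded. It vanishes unless each $e_i$ is
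pivotal for $A$ or for $B$ in one of these graphs, and we bound the
probability of that. At the cost of a factor $O(n^2)$, we may take $D=\ggnp$,
and let the tails $u_i$ and the heads $v_i$ be independent uniform vertices.
(The value $m$ is a mode of $\Bin(\nu,p)$.) By Lemma \ref{L:reg} we may
discard the event that $D$ is not regular. All sets $\Out$ and $\In$ below
are taken in $D$.

Call $i$ \emph{forward} if $D+\{e_1,\dots,e_k\}$ has a path from $a$ or $s$ to
$u_i$ all of whose vertices $w$ have $|\Out w|\le L$. Call $i$
\emph{backward} if it has a path from $v_i$ to $s$ or $b$ all of whose
vertices have $|\In w|\le L$. If $e_i$ is pivotal, then $i$ is forward or
backward, since otherwise regularity gives a path in $D$ bypassing $e_i$. By
symmetry and a union bound, we may assume that the forward indices form a
given set $J$ with $|J|\ge k/2$.

Reveal $D$ and the heads in $J$, then all tails, and then the other heads.
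Consider the last added arc on a forward path. It shows that each tail in $J$
lies in a set $\Out w$ of size at most $L$, where $w$ is $a$, $s$ or a head in
$J$. Likewise, each head outside $J$ lies in a set $\In w$ of size at most
$L$, where $w$ is $s$, $b$ or a tail. Each of these $k$ conditions has
conditional probability $O(L/n)$. This proves the first bound, which implies
the second when $\eps\ge n^{-0.24}$.

Now let $\eps<n^{-0.24}$, and put $t:=\lceil n^{0.3}\rceil$. Explore the sets
$\Out v_i$, $i\in J$, in turn, stopping each exploration when it has found $t$
vertices or meets an earlier one. Call $i$ \emph{special} if the exploration
is stopped. By (F6), this has conditional probability
$O(\eps+t^{-1/2}+t^2/n)=O(n^{-0.15})$. The special indices are determined at
the first stage above, so the case of at least $k/4$ of them gains a factor
$O(n^{-0.15k/4})$.

Otherwise at least $k/4$ of the sets $\Out v_i$, $i\in J$, are disjoint and
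smaller than $t$. By pivotality, each contains $s$, $b$ or a tail. So at
least $k/4-2$ tails must lie in a set of size at most $kt$ that is known
after the first stage. Each of them gains a factor $O(t/L)=O(n^{-0.15})$.

In both cases the final bound is $O(n^{2.3}(n^{-0.0375}L/n)^k)$. This
suffices, since $L/n\le n^{-0.48}\log^2n$.
\end{proof}

\begin{lemma}\label{L:poly}
Fix $r\ge1$, let $1\le m=o(\nu)$, and let
$M_i\sim\Bin(\nu,(m+i\sqrt m)/\nu)$ for $0\le i\le r$. There are numbers
$a_0,\dots,a_r=O(1)$, with $\sum a_i=1$ and $\sum ia_i=0$, such that every
polynomial $P$ of degree at most $r$ satisfies
\[P(m)=\sum_{i=0}^ra_i\E P(M_i),\qquad
\max_i\|P(M_i)\|_2=O\bigl(\max_i|\E P(M_i)|\bigr).\]
\end{lemma}

\begin{proof}
Allow $i$ to be real in $[0,r]$. For fixed $j$, the moment
$\E((M_i-m)/\sqrt m)^j$ is $O(1)$. It is a polynomial in $i$ of degree $j$,
with leading coefficient $\nu!/((\nu-j)!\,\nu^j)\to1$, and therefore with
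bounded coefficients. Write $P(m')$ as a polynomial in $(m'-m)/\sqrt m$. The
map from $P$ to the polynomial $i\mapsto\E P(M_i)$ is then triangular, with a
bounded inverse. By Lagrange interpolation, the coefficients of $P$ are linear
combinations of $\E P(M_0),\dots,\E P(M_r)$ with bounded weights. This gives
both formulas. Constant and linear $P$ give the two identities for the $a_i$.
\end{proof}

\end{document}
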